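\documentclass[leqno,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{\indent\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\indent\sc Lemma}
\newtheorem{proposition}[theorem]{\indent\sc Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{\indent\sc Remark}
\newtheorem{example}[theorem]{\indent\sc Example}
\newtheorem{notation}[theorem]{\indent\sc Notation}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OK}{\mathcal{O}_K}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\Li}{\mathrm{Li}}

\title{Linear independence of polylogarithms at algebraic points:\\
a short proof by an auxiliary prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For rational $x\in[0,1)$, let $\Phi_s(x,z)=\sum_{k\ge1}z^k/(k+x)^s$ be the
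Lerch function, so that $\Phi_s(0,z)$ is the polylogarithm. David,
Hirata-Kohno and Kawashima gave an explicit condition under which $1$ and the
values of $\Phi_1,\ldots,\Phi_r$ at $m$ distinct points of a number field are
linearly independent over that field. The known proofs rest on the
non-vanishing of a determinant of Pad\'e approximants. We give a short,
self-contained proof which needs neither this determinant nor the linear
independence of the functions. From a supposed relation we form one sequence of
algebraic numbers, and a congruence modulo a large prime shows that infinitely
many of them are non-zero. We also correct the printed formula for one of the
constants, and show by an example that a correction is needed.
\end{abstract}

\noindent\textit{Key words}: Lerch function, polylogarithms, linear
independence, Pad\'e approximation, auxiliary prime.

\section{Introduction}

Fix a rational number $x$ with $0\le x<1$. The Lerch functions are
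$$
\Phi_s(x,z)=\sum_{k=1}^{\infty}\frac{z^k}{(k+x)^s}
\qquad(s=1,2,\ldots;\ \ |z|<1),
$$
and the choice $x=0$ gives the polylogarithms $\Li_s(z)$.

Niki\v{s}in \cite{N} and Hata \cite{Ha} proved linear independence results for
such functions at a single rational point near the origin. Rhin and Toffin
\cite{RT} treated logarithms at several points, rational or imaginary quadratic.
The main theorem of David, Hirata-Kohno and Kawashima \cite[Theorem~2.1]{DHK1}
allows any number $r$ of functions, any number $m$ of points and any number
field. The purpose of this note is to give a simpler proof of that theorem.

\begin{remark}
We first recall the existing proofs. They construct $rm+1$ vectors of Pad\'e
type approximants, show that the determinant of these vectors is non-zero, and
apply a linear independence criterion. The difficulty lies in the second step.

In \cite{DHK1} the determinant is factored as a polynomial in the $m$ points,
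and the remaining constant is reduced to a multiple integral. This is outlined
in \cite{DHK1} and carried out in \cite{DHK2}, where the numerical condition is
somewhat different. Later work avoids the evaluation. In \cite{DHK3} it is
replaced by a study of the kernels of certain linear maps. The simplest
treatment known to us is that of Kawashima \cite[Proposition~6.1]{K}. He shows,
in a general setting, that the non-vanishing is equivalent to the linear
independence of the functions together with $1$ over the field of rational
functions. On that route one describes a common kernel by means of adjoint
differential operators, reduces the determinant to a constant determinant of
order $rm$, and proves the functional independence separately.

These papers contain more than the theorem considered here, for instance
$p$-adic analogues and linear independence measures. We do not discuss those
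extensions.
\end{remark}

Our proof dispenses with all the steps just described. Suppose that a linear
combination of $1$ and the Lerch values vanishes. Write it as a single series,
with partial sums $u_0,u_1,\ldots$\,. A suitable weighted sum $B_h$ of
$u_0,\ldots,u_h$ is then so small that it must be zero for large $h$. On the
other hand, take a large prime $p$, and let $t$ be the largest $s$ for which
$\Phi_s$ occurs in the relation. Stop at the first index $h$ at which $p^t$
appears in the denominator of the series. The last term of $B_h$ is then
$p$-adically larger than all the others, and so $B_h\neq0$.

The weights in $B_h$ are not new. They are the coefficients of the Pad\'e
polynomials of \cite{DHK1}, which extend those of \cite{RT}, and the estimates
of Section~\ref{sec:est} are of the standard kind used in \cite{DHK1,DHK2}.
Proving non-vanishing by an auxiliary prime goes back to Hurwitz's version
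\cite{Hu} of Hermite's proof of the transcendence of $e$. It has recently been
used for zeta values by Lai and Sprang \cite{LS} and by Lai \cite[\S3]{L}. What
we add is the choice of $h$ in terms of both $p$ and the supposed relation,
which makes this device work at several points over any number field.

\section{Notation and main results}

Let $K\subset\C$ be a number field of degree $d$, with ring of integers $\OK$.
Put $\kappa=1$ if $K\subset\R$ and $\kappa=2$ otherwise. We number the
embeddings $\xi\mapsto\xi^{(g)}$ $(1\le g\le d)$ of $K$ into $\C$ so that
$\xi^{(1)}=\xi$, and $\xi^{(2)}=\overline{\xi}$ if $\kappa=2$.

Let $r,m\ge1$ be integers. Let $b\ge1$ be the denominator of
$x\in\Q\cap[0,1)$, and put
$$
\mu(x)=b\prod_{q\mid b}q^{1/(q-1)},
$$
where $q$ runs through primes. Let $\alpha_1,\ldots,\alpha_m\in K^{\times}$ be
pairwise distinct, and let $\beta\in K$ satisfy $|\beta|>\max_i|\alpha_i|$. Let
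$D$ be the least positive integer such that
$D\alpha_1,\ldots,D\alpha_m,D\beta\in\OK$. Put
$$
M_g=\max\bigl(|\alpha_1^{(g)}|,\ldots,|\alpha_m^{(g)}|,|\beta^{(g)}|\bigr),
\qquad C=rm\log D+r^2mb+r\log\mu(x),
$$
and
\begin{align*}
\mathbb{A}&=\log|\beta|-(rm+1)\log\max_i|\alpha_i|-C-r^2m\log(5/2)-r\log3,\\
\mathcal{A}^{(g)}&=C+rm\log\max\Bigl(1,\frac{|\beta^{(g)}|}{\min_i|\alpha_i^{(g)}|}\Bigr)-r^2m\log2\\
&\qquad+r\sum_{i=1}^m\log\bigl(2^r|\alpha_i^{(g)}|+3^rM_g\bigr)+r\log3,\\
V&=\mathbb{A}+\mathcal{A}^{(1)}-\frac1\kappa\sum_{g=1}^d\mathcal{A}^{(g)}
 =\mathbb{A}-\frac1\kappa\sum_{g>\kappa}\mathcal{A}^{(g)}.
\end{align*}
These are the quantities of \cite[\S2]{DHK1}, with $\mathcal{A}^{(g)}$ corrected
as explained in Remark~\ref{rem:print}.

\begin{theorem}[David, Hirata-Kohno and Kawashima]\label{main}
If $V>0$, then $1$ and the $rm$ numbers
$$
\Phi_s(x,\alpha_i/\beta)\qquad(1\le i\le m,\ 1\le s\le r)
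$$
are linearly independent over $K$.
\end{theorem}

We prove a slightly stronger statement. For a real number $\rho>1$ put
$$
\mathcal{B}^{(g)}(\rho)=C+r\log\frac{\rho}{\rho-1}
+r\sum_{i=1}^m\log\bigl(|\alpha_i^{(g)}|+\rho^rM_g\bigr).
$$

\begin{theorem}\label{strong}
The conclusion of Theorem~$\ref{main}$ holds whenever
$\kappa\mathbb{A}>\sum_{g>\kappa}\mathcal{B}^{(g)}(\rho)$ for some $\rho>1$.
\end{theorem}

This implies Theorem~\ref{main}, because $\mathcal{B}^{(g)}(3/2)$ is
$\mathcal{A}^{(g)}$ with its non-negative second term removed.

\begin{remark}\label{rem:print}
In \cite[\S2]{DHK1} the last two terms of $\mathcal{A}^{(g)}$ are printed as
\begin{equation}\label{printed}
r\sum_{i=1}^m\log\Bigl(2^r|\alpha_i|
+3^r\max\bigl(|\alpha_i^{(g)}|,|\beta^{(g)}|\bigr)\Bigr)+\log3 .
\end{equation}
The maximum here must be taken over all indices, that is, it must mean $M_g$.
If it is taken term by term, the theorem is false (Example~\ref{counter}).
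Moreover, the estimate from which \eqref{printed} is derived,
\cite[Lemma~4.1]{DHK1}, has $|\alpha_i^{(g)}|$ in place of $|\alpha_i|$, and its
factor $3^{rn}$ gives $r\log3$ in place of $\log3$. We regard these as two
misprints and have followed the lemma.

If $K$ is $\Q$ or imaginary quadratic, then $V=\mathbb{A}$ and none of this
matters. If $r\ge9$, as in all the examples of \cite{DHK1}, then
Theorem~\ref{strong} gives the statement over every $K$ even with the two
misprints left in place. Indeed, $(r+1)(1+e)\le(3/2)^r$ for $r\ge9$, so
$$
\mathcal{B}^{(g)}(1+1/r)\le C+r\log(r+1)+rm\log\bigl((1+e)M_g\bigr)
\le C-r^2m\log2+rm\log(3^rM_g),
$$
which is smaller than either version of $\mathcal{A}^{(g)}$. For $r\le8$ and
other fields we claim the theorem only with the corrected constant.
\end{remark}

\section{Construction of the approximations}

Put $z_i=\alpha_i/\beta$. From now until the end of Section~\ref{sec:nonzero} we
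suppose that there is a non-trivial relation
\begin{equation}\label{relation}
\lambda_0+\sum_{i=1}^m\sum_{s=1}^r\lambda_{i,s}\Phi_s(x,z_i)=0,
\qquad\lambda_0,\lambda_{i,s}\in\OK .
\end{equation}
At least one $\lambda_{i,s}$ is then non-zero.

\begin{notation}
The terms and the partial sums of the series \eqref{relation} are
$$
c_k=\sum_{i=1}^m\sum_{s=1}^r\frac{\lambda_{i,s}z_i^k}{(k+x)^s}\quad(k\ge1),
\qquad u_k=\lambda_0+c_1+\cdots+c_k\quad(k\ge0).
$$
Given an integer $h\ge1$, write $h=rmn+l$ with integers $n\ge0$ and
$1\le l\le rm$. Put
$$
A(T)=T^l\prod_{i=1}^m(T-z_i)^{rn}=\sum_{k=0}^ha_kT^k,\qquad
w(X)=\binom{X+x+n}{n}^r=\prod_{j=1}^n\Bigl(1+\frac{X+x}{j}\Bigr)^r,
$$
where the dependence on $h$ is left implicit, and define
\begin{equation}\label{defB}
B_h=\sum_{k=0}^ha_kw(k)u_k\in K .
\end{equation}
\end{notation}

In the notation of \cite{DHK1}, $\beta^hB_h$ is the value at $\beta$ of
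$\lambda_0P_{n,l}+\sum_{i,s}\lambda_{i,s}P_{n,l,i,s}$. We shall not use this
fact. The Pad\'e property takes the following form.

\begin{lemma}\label{shift}
We have $B_h=\sum_{k=0}^ha_kw(k)u_{k+n}$.
\end{lemma}

\begin{proof}
The polynomial $A$ vanishes to order $rn$ at $z_i$. So every polynomial $Q$ of
degree less than $rn$ satisfies
$$
\sum_{k=0}^ha_kQ(k)z_i^k=\Bigl(Q\bigl(T\tfrac{d}{dT}\bigr)A\Bigr)(z_i)=0 .
$$
For $1\le j\le n$ and $1\le s\le r$, the quotient $Q(X)=w(X)/(X+j+x)^s$ is such
a polynomial. Multiplying by $\lambda_{i,s}z_i^j$ and summing over $i$ and $s$
gives $\sum_ka_kw(k)c_{k+j}=0$. Add these equalities for $j=1,\ldots,n$ to
\eqref{defB}.
\end{proof}

\section{Denominators and metric estimates}\label{sec:est}

In this section $h\to\infty$, or equivalently $n\to\infty$. The constants
implied by $\ll$ do not depend on $h$ or $k$. Put
$$
L_h=\operatorname{lcm}\bigl(1,2,\ldots,b(h+1)\bigr),\qquad
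\mu_n=b^n\prod_{q\mid b}q^{\lfloor n/(q-1)\rfloor},\qquad
\xi_h=(L_h\mu_n)^r(D\beta)^hB_h .
$$
The prime number theorem gives $\log L_h=bh+o(h)$. Since $h=rmn+O(1)$, we get
\begin{equation}\label{cost}
(L_h\mu_n)^rD^h=e^{Cn+o(n)}.
\end{equation}

\begin{lemma}\label{integral}
The number $\xi_h$ belongs to $\OK$.
\end{lemma}

\begin{proof}
Let $0\le k\le h$. The coefficient $a_k$ is a form of degree $h-k$ in
$z_1,\ldots,z_m$ with integer coefficients, so $(D\beta)^{h-k}a_k\in\OK$. For
$1\le j\le h$ the integer $b(j+x)$ divides $L_h$, so $L_h^r(D\beta)^ku_k\in\OK$.

It remains to see that $\mu_n\binom{k+x+n}{n}$ is integral at every prime $q$.
If $q\nmid b$, then $x\in\Z_q$, and the polynomial $\binom{X}{n}$ maps $\Z_q$
into $\Z_q$ by continuity. If $q\mid b$, we use that $b^nn!\binom{k+x+n}{n}$ is
an integer, and that the exponent of $q$ in $n!$ is at most
$\lfloor n/(q-1)\rfloor$.
\end{proof}

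\begin{lemma}\label{size}
For fixed $\rho>1$ and $1\le g\le d$, we have
$$
|\xi_h^{(g)}|\le e^{\mathcal{B}^{(g)}(\rho)n+o(n)}
\qquad\text{and}\qquad|\xi_h|\le e^{-\mathbb{A}n+o(n)}.
$$
\end{lemma}

\begin{proof}
The binomial expansion of $(1+(\rho-1))^{k+1+n}$ shows that
$$
0<\binom{k+x+n}{n}\le\binom{k+1+n}{n}\le\frac{\rho^{k+1+n}}{(\rho-1)^n}.
$$
Also, $|a_k^{(g)}|$ is at most the coefficient of $T^k$ in
$T^l\prod_i(T+|z_i^{(g)}|)^{rn}$. Hence, for fixed $Y>0$,
\begin{equation}\label{majorant}
\sum_{k=0}^h|a_k^{(g)}|\,w(k)Y^k\ll
\Bigl(\frac{\rho}{\rho-1}\Bigr)^{rn}\prod_{i=1}^m\bigl(|z_i^{(g)}|+\rho^rY\bigr)^{rn}.
\end{equation}

First take $Y=M_g/|\beta^{(g)}|=\max(1,|z_1^{(g)}|,\ldots,|z_m^{(g)}|)$. Then
$|u_k^{(g)}|\ll hY^k$ for $k\le h$. So \eqref{defB} and \eqref{majorant} give
$$
\bigl|(\beta^hB_h)^{(g)}\bigr|\ll
h\Bigl(\frac{\rho}{\rho-1}\Bigr)^{rn}\prod_{i=1}^m\bigl(|\alpha_i^{(g)}|+\rho^rM_g\bigr)^{rn}.
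$$
Together with \eqref{cost}, this is the first estimate.

Next take $Y=\max_i|z_i|<1$. By the relation \eqref{relation} we have
$u_k=-\sum_{j>k}c_j$, so $|u_k|\ll Y^k$. We apply Lemma~\ref{shift}, and then
\eqref{majorant} with $g=1$ and $\rho=3/2$. As $1+(3/2)^r\le(5/2)^r$, we obtain
$$
|\beta^hB_h|\ll|\beta|^{rmn}\,Y^n\,3^{rn}\bigl((5/2)^rY\bigr)^{rmn}
=\Bigl(3^r(5/2)^{r^2m}\,\frac{\max_i|\alpha_i|^{rm+1}}{|\beta|}\Bigr)^n .
$$
Together with \eqref{cost}, this is the second estimate.
\end{proof}

\section{Non-vanishing modulo a prime and the end of the proof}\label{sec:nonzero}

\begin{proposition}\label{nonzero}
There are infinitely many $h$ with $B_h\ne0$.
\end{proposition}

\begin{proof}
Let $t\ge1$ be the largest $s$ such that $\lambda_{i,s}\neq0$ for some $i$. Let
$p>b(m+1)$ be a prime number, and let $\pp$ be a prime of $K$ above $p$. We take
$p$ so large that the $z_i$, the differences $z_i-z_{i'}$ $(i\ne i')$ and the
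non-zero $\lambda_{i,s}$ are all units at $\pp$. Congruences below are modulo
$\pp$, in the local ring of $\OK$ at $\pp$.

For $1\le k\le mp$, the integer $b(k+x)$ lies strictly between $0$ and $p^2$.
So $p/(k+x)$ is $\pp$-integral, and it is a unit exactly when $p\mid b(k+x)$.
It follows that $p^tc_k$ is $\pp$-integral. Its terms with $s<t$ are divisible
by $p$, whence
\begin{equation}\label{congr}
p^tc_k\equiv\Bigl(\frac{p}{k+x}\Bigr)^t\sum_{i=1}^m\lambda_{i,t}z_i^k
\qquad(1\le k\le mp).
\end{equation}

The indices in this range with $p\mid b(k+x)$ are $k=k_0+jp$ $(0\le j<m)$, for
some $k_0$ with $1\le k_0\le p$. For these indices the sums in \eqref{congr} are
$$
\sum_{i=1}^m\bigl(\lambda_{i,t}z_i^{k_0}\bigr)(z_i^p)^j\qquad(0\le j<m).
$$
This is a Vandermonde system. Its nodes $z_i^p$ are distinct modulo $\pp$,
since $z_i^p-z_{i'}^p\equiv(z_i-z_{i'})^p$, and some $\lambda_{i,t}z_i^{k_0}$ is
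a unit. So the $m$ sums are not all congruent to $0$.

We may therefore define $h$ as the \emph{least} index in $[1,mp]$ with
$p^tc_h\not\equiv0$. Then
$$
p^tu_k\equiv0\quad(0\le k<h),\qquad p^tu_h\equiv p^tc_h ,
$$
and $p\mid b(h+x)$ by \eqref{congr}. The integer $n$ attached to this $h$
satisfies $rmn<h\le mp$, so $n<p$. The product defining $w$ now shows that every
$w(k)$ is $\pp$-integral and that $w(h)\equiv1$. The $a_k$ are $\pp$-integral
too, and $a_h=1$. Hence \eqref{defB} gives
$$
p^tB_h\equiv p^tc_h\not\equiv0 .
$$
Thus $B_h\ne0$. Finally, $p\mid b(h+x)$ forces $h>p/b-1$, and $p$ can be
arbitrarily large.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{strong}$]
Suppose that a non-trivial relation \eqref{relation} exists. By
Lemma~\ref{integral} and Proposition~\ref{nonzero}, $\xi_h$ is a non-zero
algebraic integer for infinitely many $h$. For these $h$, Lemma~\ref{size} gives
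$$
1\le|N_{K/\Q}(\xi_h)|=|\xi_h|^{\kappa}\prod_{g>\kappa}|\xi_h^{(g)}|
\le\exp\Bigl(-n\Bigl(\kappa\mathbb{A}-\sum_{g>\kappa}\mathcal{B}^{(g)}(\rho)\Bigr)+o(n)\Bigr).
$$
By hypothesis the right-hand side tends to $0$, which is a contradiction. This
proves Theorem~\ref{strong}, and with it Theorem~\ref{main}.
\end{proof}

\section{Examples}

The first example applies the criterion over a real quadratic field. The second
is the counterexample announced in Remark~\ref{rem:print}.

\begin{example}
Let $K=\Q(\sqrt2)$, $x=0$, $r=m=2$, $(\alpha_1,\alpha_2)=(1,-1)$ and
$\beta=(1+\sqrt2)^N$ with an integer $N\ge1$. Then $D=M_2=1$ and $C=8$, so
$$
V=N\log(1+\sqrt2)-16-8\log(5/4)-4\log39>0.881N-32.44 .
$$
Hence, for $N\ge37$ and $\eta=(\sqrt2-1)^N$, the five numbers
$$
1,\quad\Li_1(\eta),\quad\Li_2(\eta),\quad\Li_1(-\eta),\quad\Li_2(-\eta)
$$
are linearly independent over $\Q(\sqrt2)$.
\end{example}

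\begin{example}\label{counter}
Let $N\ge5$ be an integer. The cubic $X(X-1)(X-N)-1$ is irreducible over $\Q$,
since it does not vanish at $\pm1$. It has a root $\varepsilon\in(N,N+1)$ and two
roots in $(0,1)$. Take $K=\Q(\varepsilon)$, $x=0$, $r=1$, $m=2$ and
$$
\beta=1,\qquad\alpha_1=\frac1\varepsilon,\qquad\alpha_2=\frac1{1-\varepsilon}.
$$
The $\alpha_i$ are units, so $D=1$. We have
$\alpha_1+\alpha_2=\alpha_1\alpha_2=N-\varepsilon$. Therefore
$(1-\alpha_1)(1-\alpha_2)=1$, that is,
$$
\Li_1(\alpha_1)+\Li_1(\alpha_2)=0 .
$$

As $N\to\infty$ we have $\mathbb{A}=3\log N+O(1)$. For $g=2,3$, the numbers
$\alpha_1^{(g)}$ and $\alpha_2^{(g)}$ exceed $1$, and their sum and product lie
in $(N-1,N)$. Taking the maximum in \eqref{printed} term by term would thus give
$\mathcal{A}^{(g)}=\log N+O(1)$. Then $V=\log N+O(1)$ would be positive for
large $N$, in spite of the relation above. With $M_g$ we get
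$\mathcal{A}^{(g)}=2\log N+O(1)$ and $V=-\log N+O(1)$, in agreement with
Theorem~\ref{main}.
\end{example}

\begin{thebibliography}{99}

\bibitem{DHK1}
S.~David, N.~Hirata-Kohno and M.~Kawashima,
\textit{Can polylogarithms at algebraic points be linearly independent?},
Mosc. J. Comb. Number Theory \textbf{9} (2020), 389--406.
Formulas and numbering are quoted from arXiv:1912.03811.

\bibitem{DHK2}
S.~David, N.~Hirata-Kohno and M.~Kawashima,
\textit{Linear forms in polylogarithms}, arXiv:2010.09167.

\bibitem{DHK3}
S.~David, N.~Hirata-Kohno and M.~Kawashima,
\textit{Linear independence of values of hypergeometric functions and
arithmetic Gevrey series}, arXiv:2511.06534.

\bibitem{Ha}
M.~Hata,
\textit{On the linear independence of the values of polylogarithmic functions},
J. Math. Pures Appl. \textbf{69} (1990), 133--173.

\bibitem{Hu}
A.~Hurwitz,
\textit{Beweis der Transcendenz der Zahl $e$},
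Math. Ann. \textbf{43} (1893), 220--221.

\bibitem{K}
M.~Kawashima,
\textit{Linear independence of periods related to polylogarithms},
arXiv:2605.17756.

\bibitem{L}
L.~Lai,
\textit{The linear independence of $1$, $\zeta(3)$, and $\zeta(4)$},
arXiv:2610.06838.

\bibitem{LS}
L.~Lai and J.~Sprang,
\textit{Many $p$-adic odd zeta values are irrational}, arXiv:2306.10393.

\bibitem{N}
E.~M.~Niki\v{s}in,
\textit{On irrationality of the values of the functions $F(x,s)$},
Math. USSR Sbornik \textbf{37} (1980), 381--388.

\bibitem{RT}
G.~Rhin and P.~Toffin,
\textit{Approximants de Pad\'e simultan\'es de logarithmes},
J. Number Theory \textbf{24} (1986), 284--297.

\end{thebibliography}

\end{document}
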